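\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\emphdef[1]{\emph{\textbf{#1}}}
\newcommand\eps{\varepsilon}

\title{Morphing Graphs on Surfaces Without Stretching Their Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte's barycentric embedding theorem produces morphs, that is, crossing-free motions between two embeddings of a graph, but it does not say how long the edges become on the way. \'E.~Colin de Verdi\`ere, Despr\'e, and Dubois recently proved a discrete Tutte theorem for \emph{reducing triangulations}, a combinatorial model of non-positively curved surfaces. Their longer-term aim was to compute morphs that keep the edge lengths under control.

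We construct such morphs. Any two isotopic embeddings of a graph in a reducing triangulation are connected by local moves, through embeddings, so that every edge has length $O(\text{initial length}+\text{final length}+1)$ at all times. The constant is absolute, and for cellular embeddings the moves are computed in polynomial time. For geodesic triangulations of convex polygons, flat tori, and negatively curved surfaces, we remove the constant factor: every homotopy between two embeddings can be replaced by a morph in which, at each time, each edge is longer by at most~$\eps$. We also show that the known contractibility theorems for spaces of geodesic triangulations remain true under arbitrary feasible upper bounds on the edge lengths.
\end{abstract}

\section{Introduction}

\paragraph{Morphing with Tutte's barycentric method.}
A \emph{morph} between two embeddings of a graph is a continuous motion from one to the other during which no crossing appears. Cairns~\cite{Cairns} proved that morphs exist between straight-line triangulations in the plane, and Alamdari et al.~\cite{Alamdari} compute planar morphs with a linear number of steps. Floater and Gotsman~\cite{FG} derived morphs from Tutte's theorem~\cite{Tutte}: write each vertex of each embedding as a barycenter of its neighbors, interpolate the weights, and solve for the positions.

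Y.~Colin de Verdi\`ere~\cite{YCdV} extended Tutte's theorem to non-positively curved surfaces, and the barycentric approach to morphing has followed. It works on flat tori, by Erickson and Lin~\cite{EL} (see also~\cite{CELP}), and on negatively curved surfaces, by Luo, Wu, and Zhu~\cite{LWZ} (see~\cite{LL} for an algorithm). It also shows that the space of geodesic triangulations in a homotopy class is contractible, up to translations in the case of the torus~\cite{EL,LWZ,LWZtori}. For convex polygons this goes back to Bloch, Connelly, and Henderson~\cite{BCH}.

To our knowledge, none of these morphs bounds an edge in terms of its own initial and final lengths. Moving every vertex along a geodesic gives the ideal bound, by convexity, but it creates crossings. We ask whether short edges and the absence of crossings can be had together.

\paragraph{Towards a morph with short edges.}
The question was raised in a discrete form by \'E.~Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{CDD}. They draw graphs in a \emph{reducing triangulation}, a model that they introduced in~\cite{CDD24}. They show that a drawing homotopic to an embedding can be untangled in polynomial time without lengthening any edge. They present this as a first step towards a \emph{discrete isotopy}: a sequence of local moves between two given embeddings, through embeddings, with control on the edge lengths. Their procedure goes through drawings with crossings, and its endpoint cannot be prescribed. Isotopy of graphs can be \emph{tested} efficiently~\cite{CdM}, but the test does not deal with lengths.

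The closest results with length control concern a single closed curve. Chambers and Liokumovich~\cite{CL} convert a homotopy between simple curves into an isotopy of essentially the same maximum length; see~\cite{CMO} for a discrete version. A graph is subject to one constraint per edge, and these constraints interact at the vertices.

Some assumption on the curvature is needed. Let $G$ be the 1-skeleton of a simplicial triangulation of positive genus, and replace one triangle by a capped tube of depth~$R$. Reroute one side of that triangle along its two other sides, so that the tube lies in another face of~$G$. The two embeddings are isotopic, and their edges have length at most two. In any isotopy, some edge passes over the tip of the tube. At that time $G$ has total length at least~$R$, since it is connected and cannot fit in the tube.

\paragraph{Our contributions.}
Our first result gives the discrete isotopy sought in~\cite{CDD}. We write $|f(e)|$ for the length of the edge $e$ in a drawing~$f$; embeddings in a triangulation and their moves are defined in Section~\ref{sec:model}.

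\begin{theorem}\label{thm:discrete}
There is an absolute constant $C$ with the following property. Let $T$ be a reducing triangulation of a closed orientable surface, and let $f_0$ and $f_1$ be isotopic embeddings of a graph $G$ in~$T$. There is a sequence of moves from $f_0$ to $f_1$ in which every embedding $f$ satisfies
\[ |f(e)|\le C\,\bigl(|f_0(e)|+|f_1(e)|+1\bigr)\qquad\text{for every edge $e$ of $G$.}\]
If $f_0$ and $f_1$ are cellular, such a sequence can be computed in time polynomial in the sizes of $T$, $f_0$, and $f_1$.
\end{theorem}

The constant does not depend on the genus, on the degrees in $T$, or on $G$, and the torus is included. Since the edge $e$ has to take the lengths $|f_0(e)|$ and $|f_1(e)|$, the bound is within a constant factor of the best possible for all edges at once.

In the classical geodesic setting, we lose no constant factor. Call a \emphdef{model surface} a convex polygon in the plane, a flat torus, or a closed orientable Riemannian surface of negative curvature. In the case of a polygon, the boundary of the triangulation is kept fixed.

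\begin{theorem}\label{thm:geodesic}
Let $G$ be the 1-skeleton of a simplicial triangulation of a model surface. Let $(g_t)_{t\in[0,1]}$ be a continuous family of geodesic drawings of $G$, possibly with crossings, such that $g_0$ and $g_1$ are embeddings. For every $\eps>0$ there is a continuous family $(f_t)$ of geodesic embeddings, with $f_0=g_0$ and $f_1=g_1$, such that
\[ |f_t(e)|<|g_t(e)|+\eps\qquad\text{for all $t$ and all edges $e$.}\]
In particular, any two homotopic geodesic embeddings of $G$ are connected by a morph with $|f_t(e)|<(1-t)|f_0(e)|+t|f_1(e)|+\eps$.
\end{theorem}

Upper bounds on the edge lengths create no higher obstruction either.

\begin{theorem}\label{thm:contractible}
Let $G$ be as in Theorem~\ref{thm:geodesic}. Fix the homotopy class of a geodesic embedding of~$G$, and a positive number $\ell(e)$ for each edge~$e$. Assume that some geodesic drawing in this class, possibly with crossings, satisfies $|f(e)|<\ell(e)$ for all~$e$. Then the geodesic embeddings in this class that satisfy these inequalities form a non-empty contractible space (up to translations in the case of the torus).
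\end{theorem}

The contractibility theorems recalled above are the limiting case $\ell\to\infty$. We have not tried to optimize the constant or the running time in Theorem~\ref{thm:discrete}, and both are large. We do not know whether the bound $\max(|f_0(e)|,|f_1(e)|)+O(1)$ can be achieved there. Theorems~\ref{thm:geodesic} and~\ref{thm:contractible} are existence results.

\paragraph{Overview of the techniques.}
After the preliminaries of Section~\ref{sec:prelim}, we keep the graph fixed and move the dual of $T$ instead. In Section~\ref{sec:webs} we solve a local problem: among the positions of the dual that are close to a reference position, those crossing each edge $O(1)$ times are connected by an isotopy crossing each edge $O(1)$ times.

In Section~\ref{sec:discrete} we prove Theorem~\ref{thm:discrete}. On a very fine subdivision of $T$, we move the current embedding slightly towards the target, which creates crossings. We then puncture the surface at points that the motion has not swept, and untangle the drawing \emph{in the punctured surface} with the algorithm of~\cite{CDD}. The punctures force the new embedding to be isotopic to the old one, in a way that Section~\ref{sec:webs} turns into moves. Untangling may undo our progress in terms of positions, but it does not undo it in terms of edge lengths. A rigidity estimate shows that an embedding whose lengths are nearly those of the target is near the target.

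In Section~\ref{sec:geodesic} we prove Theorems~\ref{thm:geodesic} and~\ref{thm:contractible}. We add to the asymmetric springs of Floater and Gotsman a cable along each edge, which goes taut before the edge becomes too long. Any equilibrium is an embedding, by Tutte's theorem. The difficulty is that this non-linear system is not the gradient of an energy, and could have several equilibria. We show that it is monotone, in the sense of Minty~\cite{Minty}, once the weights are rescaled into a circulation. Erickson and Lin~\cite{EL} introduced this rescaling for another purpose, namely to make the linear system solvable on the torus.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, surfaces, and arcs}

Graphs are finite, and may have loops and multiple edges. Surfaces are compact, connected, and orientable. Until the end of Section~\ref{sec:discrete}, curves and homeomorphisms are piecewise linear, and curves are perturbed into general position whenever needed. An embedding is \emphdef{cellular} if its faces are open disks. Two embeddings are \emphdef{isotopic} if an isotopy of the surface takes one to the other.

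Let $Q$ be a non-empty finite set of \emph{marked points} on a closed surface of positive genus. An \emphdef{arc} is a simple path that joins two distinct marked points and otherwise avoids~$Q$. Isotopies of arcs are relative to~$Q$. An \emphdef{arc system} is a family of pairwise non-isotopic arcs with disjoint interiors. We use the following classical facts~\cite{Epstein,FM}.
\begin{itemize}
\item[(T1)] If two arcs cross but are isotopic to arcs with disjoint interiors, then they bound a \emph{bigon}. This is a disk with no marked point inside, bounded by a subpath of each arc, whose corners are two crossings, or a crossing and a marked point. Two isotopic arcs with disjoint interiors bound a disk with no marked point inside.
\item[(T2)] In a disk with two interior marked points, all arcs are isotopic. A homeomorphism of a disk that fixes the boundary and one interior point is isotopic to the identity relative to them.
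\item[(T3)] Two homeomorphisms that agree on $Q$, and are homotopic once $Q$ and its image are removed, are isotopic relative to~$Q$.
\end{itemize}

\subsection{Reducing triangulations and moves}\label{sec:model}

A triangulation $T$ of a surface $S$ is \emphdef{reducing} if its interior vertices have degree at least six and its faces can be properly colored with two colors. We write $T^1$ for its 1-skeleton and $T^*$ for its dual graph. If $S$ is closed, then it has positive genus, $T^*$ has no loop, and every face of $T^*$ has at least six sides. Cutting each triangle into $k^2$ triangles gives a reducing triangulation~$T_k$.

An \emphdef{embedding in $T$} is an embedding $f:G\to S$ in general position with respect to $T^*$, considered up to isotopies that preserve~$T^*$. It is stored as its overlay with~$T^*$. The crossings of $f(e)$ with $T^*$ spell a walk in $T^1$, and $|f(e)|$ is the length of this walk. The drawings $G\to T^1$ obtained in this way are the \emphdef{weak embeddings} of~\cite{AFT,CDD}. A \emphdef{move} is one of the events of a generic isotopy:
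\begin{itemize}
\item an empty bigon between an edge of $G$ and an edge of $T^*$ is created or removed;
\item an edge of $G$ passes over a vertex of $T^*$;
\item a vertex of $G$ passes over an edge of $T^*$.
\end{itemize}

A map to $T^1$ is \emphdef{simplicial} if it sends each edge to an edge or a vertex. We need the following consequence of the discrete Tutte theorem.

\begin{theorem}[{\cite[Section~6]{CDD}, with an empty anchor}]\label{thm:untangle}
Let $T$ be a reducing triangulation of a surface with non-empty boundary. Let $g:H\to T^1$ be a simplicial map that is homotopic to an embedding. One can compute in polynomial time a simplicial map $H\to T^1$, homotopic to $g$, that is a weak embedding.
\end{theorem}

The algorithm of Akitaya, Fulek, and T\'oth~\cite{AFT} then computes in polynomial time an embedding that spells this weak embedding.

\subsection{Non-positive curvature}

Let $T$ be a reducing triangulation of a closed surface $S$, and make every triangle equilateral with unit sides. The universal cover $X$ of $S$ is then a CAT(0) plane. So is the universal cover of a closed model surface. We write $|xy|$ for the distance in~$X$. Balls are convex, and the following hold~\cite{BH,Sturm}.
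\begin{itemize}
\item[(C1)] $|yz|^2\ge|xy|^2+|xz|^2-2|xy||xz|\cos\angle_x(y,z)$. On a negatively curved surface, equality holds only if $x,y,z$ lie on a geodesic.
\item[(C2)] $|xy'|^2+|x'y|^2\le|xy|^2+|x'y'|^2+2|xx'||yy'|$.
\item[(C3)] The distance between two points moving along geodesics at constant speeds is a convex function of time.
\end{itemize}

\section{Webs and frames}\label{sec:webs}

In this section, $T$ is a reducing triangulation of a closed surface $S$, $\Sigma$ is a copy of $S$, and $Z$ is a fixed graph cellularly embedded in~$\Sigma$.

\subsection{Definitions}

A \emphdef{web} is a labeled copy $h^{-1}(T^*)$ of $T^*$, where $h:\Sigma\to S$ is a homeomorphism. Its edges form an arc system on its vertex set. The \emphdef{load} of a family of curves in $\Sigma$ is the largest number of times that it crosses a single edge of~$Z$. An isotopy of webs is \emphdef{light} if it is given as a sequence of moves with respect to $Z$, and its load stays below an absolute constant.

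Curves are stored through their overlay with~$Z$. Two overlays can be superimposed, face by face, with polynomially many crossings. A face will never contain more than one marked point, so by (T2) the choice of the superposition does not affect any isotopy class.

We now fix some reference curves in~$S$. Choose two points $c^0,c^1$ inside an equilateral triangle, and join each of them to the three midpoints of the sides. Choose them so that neither lies on the tripod of the other. Copy this figure into every triangle $\tau$ of~$T$. We get points $c^j_\tau$ and two drawings $Y^0,Y^1$ of the dual graph, and we take $T^*=Y^0$. The \emph{reference arcs} are the edges of $Y^0$, the edges of $Y^1$, and the segments $c^0_\tau c^1_\tau$, which we call \emph{links}.

Let $r$ be a small absolute constant, and let $B^j_\tau$ be the open disk of radius $r$ centered at $c^j_\tau$. The \emph{corridor} of a reference arc is its open $2r$-neighborhood. For $r$ small enough, the disks $B^j_\tau$ are at distance more than $r$ from each other. Each corridor is then a disk that contains the two disks $B^j_\tau$ at its ends and avoids the others. Each point of $S$ lies in at most seven corridors.

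A \emphdef{chart} is a homeomorphism $F:\Sigma\to S$ under which every face of $Z$ has diameter at most $r/10$, measured in~$X$. A web $W$ is a \emphdef{frame} of $F$, of type $j\in\{0,1\}$, if:
\begin{itemize}
\item $F$ maps the vertex of $W$ labeled $\tau$ into $B^j_\tau$, for every $\tau$;
\item each edge of $W$ is isotopic, relative to the vertices of $W$, to an arc that $F$ maps into the corridor of the corresponding edge of~$Y^j$.
\end{itemize}
By (T2), two frames of $F$ with the same vertex set have isotopic edges. The goal of this section is the following.

\begin{proposition}\label{prop:frames}
Let $F$ be a chart.
\begin{enumerate}
\item Given points $q_\tau\in\Sigma\setminus Z$ with $F(q_\tau)\in B^j_\tau$, we can compute in polynomial time a frame of $F$ with these vertices and with load at most $7$.
\item Given two frames of $F$ with load at most $7$, we can compute in polynomial time a light isotopy between them.
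\end{enumerate}
\end{proposition}

\subsection{Sweeping and uncrossing}

\begin{lemma}\label{lem:sweep}
Let $\alpha$ and $\beta$ be two simple paths with the same two endpoints that bound a disk $D$ in~$\Sigma$, and assume that $\alpha\cup\beta$ has load at most $L$. We can compute in polynomial time an isotopy from $\alpha$ to $\beta$ across $D$, with fixed endpoints and with load at most $2L+2$.
\end{lemma}

\begin{proof}
Each edge of $Z$ meets $D$ in at most $L+1$ subpaths. Insert a vertex in the middle of each of them. Merge their ends on $\alpha$ into a vertex $v_\alpha$, and their ends on $\beta$ into a vertex $v_\beta$. This gives a loopless plane graph with $v_\alpha$ and $v_\beta$ on its outer face. Add the edge $v_\alpha v_\beta$, and more edges to make the graph 2-connected.

Order the vertices from $v_\alpha$ to $v_\beta$ so that every other vertex has an earlier and a later neighbor~\cite{ET}. Every prefix of this order is connected, and so is its complement. The edges between them thus form a simple dual cycle through $v_\alpha v_\beta$, which gives a simple path between the endpoints of~$\alpha$. This path crosses each of our subpaths at most twice. The first prefix gives $\alpha$, the last proper prefix gives $\beta$, and two consecutive paths differ by passing over one vertex.
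\end{proof}

The next proof uses the classical exchange of the two sides of a bigon, as in~\cite{FHS}.

\begin{lemma}\label{lem:uncross}
Let $Q\subset\Sigma\setminus Z$ be a set of marked points.
\begin{enumerate}
\item Let $A$ be a family of arcs of load at most $L$, respectively isotopic to the arcs of some arc system. We can compute in polynomial time an arc system of load at most $L$ in the same isotopy classes.
\item Let $A$ and $A'$ be arc systems of load at most $L$ whose arcs are respectively isotopic. We can compute in polynomial time an isotopy from $A$ to $A'$, through arc systems, with load at most $6L+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), assume that two arcs cross. By (T1) they bound a bigon, and we take an innermost one for this pair. Exchange its two sides between the two arcs, and remove the crossings at its corners. Both arcs remain simple and stay in their isotopy classes. The total number of crossings with each edge of $Z$ is unchanged, and the number of crossings between arcs decreases. We repeat this until no crossing is left.

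For~(2), as long as $A$ and $A'$ cross, take a bigon $D$ between some $\alpha\in A$ and some $\alpha'\in A'$ that is innermost among all such pairs. No arc meets the interior of $D$. Indeed, a piece of an arc of $A$ inside $D$ cannot cross $\alpha$, so it would cut off a smaller bigon with $\alpha'$; the case of $A'$ is symmetric. Hence exchanging the sides of $D$ amounts to an isotopy of $A$ and an isotopy of $A'$, and Lemma~\ref{lem:sweep} provides both. The load of $A\cup A'$ is at most $2L$ after every exchange, so these isotopies have load at most $2L+(4L+2)$.

In the end $A$ and $A'$ have disjoint interiors. By (T1), each arc of $A$ and its counterpart bound a disk without marked points inside. This disk contains no other arc, since such an arc would be isotopic to its sides. We sweep these disks with Lemma~\ref{lem:sweep}. The result is the concatenation of the isotopies of $A$, these sweeps, and the reversed isotopies of~$A'$.
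\end{proof}

\subsection{Proof of Proposition~\ref{prop:frames}}

Let $Q^0$ and $Q^1$ be sets of points of $\Sigma\setminus Z$ that $F$ maps, one per disk, into the disks $B^0_\tau$ and $B^1_\tau$ respectively. Perturb the reference arcs inside these disks so that they end at the points of $F(Q^0\cup Q^1)$.

The faces of $Z$ whose images meet a perturbed reference arc are mapped inside its corridor. Take a simple path in the dual of $Z$, through these faces, between the two ends. This gives an arc of load at most one, which by (T2) is isotopic to the preimage of the perturbed reference arc. Any family of these arcs has load at most~$7$. Applying Lemma~\ref{lem:uncross}(1) to the arcs that come from $Y^j$ proves the first statement.

For the second statement, we can assume that the two frames $W^0$ and $W^1$ have types $0$ and $1$; otherwise we go through a frame of the other type. Let $Q^0$ and $Q^1$ be their vertex sets. Apply Lemma~\ref{lem:uncross}(1), with marked points $Q^0\cup Q^1$, to the arcs that come from $Y^0$ and from the links. We get a frame $W$ with vertex set $Q^0$, together with one arc from each of its vertices to the corresponding point of $Q^1$. All these arcs have disjoint interiors, and their load is at most~$7$. Slide each vertex of $W$ along its arc, dragging its three edges behind it. This is an isotopy of load at most $21$, ending at a web $W'$ with vertex set~$Q^1$.

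We claim that $W'$ is a frame of type~$1$. By Lemma~\ref{lem:uncross}(2), an isotopy relative to $Q^0\cup Q^1$ takes our arcs to the preimages of the perturbed reference arcs. So, up to isotopy relative to $F(Q^1)$, the web $F(W')$ meets each triangle $\tau$ in a tripod that joins the marked point of $B^1_\tau$ to the midpoints of the sides. By (T2), this tripod is isotopic to that of the perturbed~$Y^1$, which proves the claim. Finally, Lemma~\ref{lem:uncross}(2) gives light isotopies from $W^0$ to $W$ and from $W'$ to $W^1$. \qed

\section{Morphing in a reducing triangulation: proof of Theorem~\ref{thm:discrete}}\label{sec:discrete}

In this section we fix $T$, $G$, $f_0$, and $f_1$ as in Theorem~\ref{thm:discrete}. We can assume that the embeddings are cellular. Otherwise we add edges to $f_0$ until it is cellular, and carry them to $f_1$ by an isotopy of~$S$; no running time is claimed in that case.

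\subsection{Reduction to a sequence of charts}

Embed $G$ in a copy $\Sigma$ of $S$ by $f_0$, and extend $f_0$ and $f_1$, face by face, to orientation-preserving homeomorphisms $h_0,h_1:\Sigma\to S$. They are isotopic, since $f_0$ and $f_1$ are. Fix the absolute constant $k:=\lceil100/r\rceil$.

Given a graph in general position with respect to the dual of a triangulation, an isotopy that preserves this dual brings the graph into a thin neighborhood of the 1-skeleton, with each edge running along its walk. We call this \emph{flattening} the graph onto the triangulation. We modify $h_0$ and $h_1$ by flattening $G$ onto $T$, so that $h_i(e)$ crosses $T_k^*$ exactly $k|f_i(e)|$ times. Let
\[ W_i:=h_i^{-1}(T^*),\qquad U_i:=h_i^{-1}(T_k^*)\qquad(i=0,1).\]

\begin{lemma}\label{lem:Z}
We can compute in polynomial time a graph $Z$, cellularly embedded in $\Sigma$, such that:
\begin{enumerate}
\item every face of $Z$ has at most four sides, and every edge of $Z$ crosses $W_0\cup W_1\cup U_0\cup U_1$ at most once;
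\item every edge $e$ of $G$ is a path of at most $(k+1)(|f_0(e)|+|f_1(e)|)+2$ edges of $Z$;
\item every edge of $U_1$ is crossed by $Z$, and the vertices of $Z$ in any face of $U_1$ are connected by edges of $Z$ within that face.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be the overlay of $G$, $W_0$, $W_1$, $U_0$, and $U_1$. It has polynomial size. It is connected, since any two cellular graphs on a surface of positive genus intersect, so its faces are disks.

Subdivide $G$ once in the middle of each edge of $O$ that lies in $G$. Put a vertex in each face of $O$, and join it to each occurrence of a vertex of the subdivided $G$ on the boundary of that face. Finally, add the dual edge of each edge of $O$ that does not lie in~$G$. The resulting graph is $Z$. Its faces are triangles and quadrilaterals, and (1) and~(2) are clear. For~(3), note that the faces of $O$ inside a face of $U_1$ are connected through edges of $O$ that are not in $U_1$, and that $Z$ has a path across each such edge.
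\end{proof}

Let $n$ be the number of edges of $Z$. By Lemma~\ref{lem:Z}, $T_k$ has at most $n$ edges. Let $N$ be a large multiple of $k$, polynomial in $n$, to be fixed later. We store a homeomorphism $F:\Sigma\to S$ as the overlay of $Z$ with $F^{-1}(T_N^*)$. This determines $F$ up to a displacement $O(1/N)$, for which our constants leave room. Each edge $e$ of $Z$ spells a walk in $T_N^1$, and we let $\lambda_F(e)$ be its number of edges divided by~$N$.

We call $F$ \emphdef{short} if $\lambda_F(e)\le2/k$ for all~$e$. A short homeomorphism is a chart. Indeed, the boundary of a face lifts into a ball of radius $4/k+1/N$ in $X$. The face lies in this ball too, because the complement of a ball has no bounded component.

Let $F_i$ be obtained from $h_i$ by flattening $Z$ onto $T_k$. Then $\lambda_{F_i}(e)$ is $1/k$ if $e$ crosses $U_i$, and $0$ otherwise, so $F_i$ is short. Flattening moves points by at most $2/k$, so $W_i$ is a frame of $F_i$, and its load is at most one. Theorem~\ref{thm:discrete} will follow from the next proposition.

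\begin{proposition}\label{prop:chain}
We can compute in polynomial time a sequence of charts from $F_0$ to $F_1$ and, for any two consecutive charts, a common frame of load at most $7$.
\end{proposition}

\subsection{Interpolating in the hexagonal metric}

Untangling preserves the lengths of walks, and not the Euclidean distances. We therefore need convexity for the metric of walks. On each triangle of $X$, let $\|\cdot\|$ be the norm whose unit ball is the hexagon spanned by the sides, and let $d$ be the associated length metric on~$X$. We have $|xy|\le d(x,y)\le2|xy|$.

For two vertices of the lift of $T_N$, the number $N\,d(x,y)$ is their graph distance. One inequality is clear. For the other, the graph distance from $x$, divided by $N$ and extended affinely on each triangle, is 1-Lipschitz for~$d$.

Let $\sigma_t(x,y)$ be the point of the CAT(0) geodesic from $x$ to $y$ that cuts off a fraction $t$ of its \emph{hexagonal} length. See~\cite{OP,HHP} for related convexity results.

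\begin{lemma}\label{lem:convex}
For all $x,y,x',y'\in X$ and $t\in[0,1]$,
\[ d\bigl(\sigma_t(x,y),\sigma_t(x',y')\bigr)\le(1-t)\,d(x,x')+t\,d(y,y').\]
\end{lemma}

\begin{proof}
Since $\sigma_t(x,y)=\sigma_{1-t}(y,x)$, the triangle inequality reduces the statement to the case $x=x'$. Let $y$ move along a segment in a triangle, with velocity $\dot y$. The point $z:=\sigma_t(x,y)$ moves continuously, and it suffices to prove $\|\dot z\|\le t\|\dot y\|$ except at finitely many instants.

Except at finitely many instants, the geodesic from $x$ to $y$ has the following form, locally in time. It starts with a fixed path from $x$ to a point $q$, of hexagonal length $a\ge0$. It ends with a straight segment from $q$ to $y$ through a fixed strip of triangles. Unfold this strip and let $b:=\|y-q\|$, so that $|\dot b|\le\|\dot y\|$.

If $t(a+b)\le a$, then $z$ moves along the fixed path with speed $t|\dot b|$. Otherwise $z=q+\mu(y-q)$, with $\mu=t-(1-t)a/b\in(0,t]$. Then $\dot\mu=(t-\mu)\dot b/b$, and so
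$\|\dot z\|\le\mu\|\dot y\|+(t-\mu)|\dot b|\le t\|\dot y\|$.
\end{proof}

\subsection{From edge lengths to positions}

Let $F$ be isotopic to $F_1$. We lift both to the universal covers, along an isotopy between them. For a vertex $z$ of the lift of $Z$, let $\bar F(z)$ be the vertex of the lift of $T_N$ whose dual face contains the image of~$z$.

If $S$ is a torus, then $X$ is the Euclidean plane and translations act on~$S$. We then let $w$ be the vector $\bar F(z_0)-\bar F_1(z_0)$ for some fixed vertex $z_0$, and choose the lift of $F$ so that $w$ has length $O(n)$. In higher genus, ``$+\,w$'' is to be ignored.

\begin{lemma}\label{lem:rigid}
Assume that $\lambda_F(e)\le\lambda_{F_1}(e)+\mu$ for all edges $e$ of $Z$, where $0\le\mu\le1$. Then, for every vertex $z$, the distance between $\bar F(z)$ and $\bar F_1(z)+w$ is $O(n^3\sqrt\mu)$.
\end{lemma}

\begin{proof}
For each vertex $x$ of the lift of $T_k$, choose equivariantly a vertex $z_x$ with $\bar F_1(z_x)=x$. We include $z_0$ among them. Let $x':=\bar F(z_x)$, translated by $-w$ in the case of the torus, and let $\delta_x:=|xx'|$.

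Let $xy$ be an edge of the lift of $T_k$. By Lemma~\ref{lem:Z}(3), some path with at most $3n$ edges joins $z_x$ to $z_y$ and has total $\lambda_{F_1}$-length $1/k$. So $|x'y'|\le1/k+3n\mu$. Summing over the edges of $T_k$ gives
\[ \Delta:=\sum_{xy}\bigl(|x'y'|^2-|xy|^2\bigr)\le15\,n^3\mu .\]

We now bound $\Delta$ from below. Apply (C1) to $|x'y|^2$ and to $|xy'|^2$, and substitute in (C2):
\[ |x'y'|^2-|xy|^2\ \ge\ (\delta_x-\delta_y)^2-\tfrac2k\bigl(\delta_x\cos\angle_x(y,x')+\delta_y\cos\angle_y(x,y')\bigr).\]
The edges at $x$ are spaced by $\pi/3$. Measured from the direction of $x'$, six of them lie at signed angles in $(-\pi,\pi]$, and their cosines sum to zero. Each of the others makes the CAT(0) angle $\pi$ with that direction. Therefore
\[ \Delta\ \ge\ \sum_{xy}(\delta_x-\delta_y)^2+\frac2k\sum_x(\deg x-6)\,\delta_x .\]

Some vertex $x_0$ satisfies $\delta_{x_0}\le k\Delta/2$. In genus at least two, any vertex of degree more than six does. On the torus, $\delta$ vanishes at $\bar F_1(z_0)$. The Cauchy--Schwarz inequality along a path from $x_0$ then gives $\delta_x\le k\Delta/2+\sqrt{n\Delta}=O(n^3\sqrt\mu)$ for every~$x$. Finally, if $\bar F_1(z)=x$, then Lemma~\ref{lem:Z}(3) gives $|\bar F(z)\bar F(z_x)|\le n\mu$.
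\end{proof}

In particular there is an integer $M=O(n^3)$, independent of $N$, such that $d(\bar F(z),\bar F_1(z))\le M-1$ for every short $F$ isotopic to $F_1$ and every~$z$.

\begin{lemma}\label{lem:compute}
Given a short $F$ isotopic to $F_1$, we can compute in polynomial time, for each vertex $z$, a walk from $\bar F(z)$ to $\bar F_1(z)$. Given a walk from $x$ to $y$ in the lift of $T_N$ and a rational $t$, we can compute $\sigma_t(x,y)$ in polynomial time.
\end{lemma}

\begin{proof}
It suffices to find the walk for one vertex; the others follow by concatenation along a spanning tree of~$Z$. On the torus, we take a shortest walk in $T_N^1$ for~$z_0$. In higher genus, let $z$ lie on a simple non-separating cycle of $Z$, and let $\gamma$ and $\gamma_1$ be the closed walks spelled by this cycle under $F$ and $F_1$. The free homotopy tests of~\cite{LR,EW} bring $\gamma$ and $\gamma_1$ to a canonical form by explicit homotopies. They thus provide a walk $\omega$ of polynomial length that conjugates one to the other.

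The centralizer of $\gamma$ is generated by $\gamma$, so the walk we seek is homotopic to $\gamma^j\cdot\omega$ for some integer~$j$. Non-contractible closed curves have length at least a constant, so the bound $M$ makes $|j|$ polynomial. We try all these values. The right one is the only one for which the walk conjugates the images of all fundamental cycles of $Z$, and this is checked by contractibility tests.

For the second statement, we append the edges of the walk one at a time and update the geodesic from~$x$. By (C3), the new geodesic stays within distance $1/N$ of the previous one, so it lies in a subcomplex of polynomial size. In this subcomplex, we list the straight segments between vertices by unfolding triangles (see also~\cite{Maftuleac}). The geodesic is the unique chain of such segments with the right endpoints that makes angles at least $\pi$ on both sides at every intermediate vertex. All these tests are exact in lattice coordinates, and the hexagonal lengths are rational.
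\end{proof}

\subsection{One step towards the target}

Theorem~\ref{thm:untangle} only preserves the homotopy class. For a triangulation with few punctures per face, that is enough.

\begin{lemma}\label{lem:isotopic}
Let $K$ be a simplicial triangulation of $\Sigma$. Let $Q\subset\Sigma\setminus K^1$ be non-empty, with at most one point in each triangle. Let $F:\Sigma\to S$ be a homeomorphism, and $P:=F(Q)$. Every embedding $f':K^1\to S\setminus P$ that is homotopic to $F|_{K^1}$ in $S\setminus P$ extends to a homeomorphism $F':\Sigma\to S$ isotopic to $F$ relative to~$Q$.
\end{lemma}

\begin{proof}
Let $\tau$ be a closed triangle of $K$. The simple closed curve $f'(\partial\tau)$ is contractible in $S$, so it bounds a disk~$D_\tau$. The subcomplex induced by the vertices outside $\tau$ is a deformation retract of $\Sigma\setminus\tau$. Its 1-skeleton is thus connected and contains a non-contractible cycle, so its image lies outside $D_\tau$. Since $\partial\tau$ has no chord, $D_\tau$ is a face of~$f'$. Every edge lies on two of these faces, so they cover $S$, and $f'$ extends to a homeomorphism~$F'$.

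In $S\setminus P$, the curve $F(\partial\tau)$ is either contractible or homotopic to a small circle around one point $p\in P$. The same holds for $f'(\partial\tau)$, with the same~$p$. So $D_\tau$ and $F(\tau)$ contain the same points of $P$~\cite{Epstein}, and we can choose $F'$ to agree with $F$ on~$Q$. Now $\Sigma\setminus Q$ deformation retracts onto the union of $K^1$ and the unmarked triangles, and $S\setminus P$ is aspherical. Hence $F$ and $F'$ are homotopic as maps $\Sigma\setminus Q\to S\setminus P$, and (T3) concludes.
\end{proof}

Let $c$ be a small rational absolute constant, and set
\[ \rho:=c/n,\qquad s:=\lceil1/\rho\rceil,\qquad\eta:=\rho/(100M).\]
These do not depend on $N$. We assume $N\ge100/\rho$.

\begin{lemma}\label{lem:step}
Given a short $F$ isotopic to $F_1$, we can compute in polynomial time a set $Q\subset\Sigma\setminus Z$, which $F$ maps to one point of each disk $B^0_\tau$, and a homeomorphism $F'$ isotopic to $F$ relative to $Q$, such that for every edge $e$ of $Z$,
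\[ \lambda_{F'}(e)\le(1-\eta)\,\lambda_F(e)+\eta\,\lambda_{F_1}(e)+(2s+4)/N .\]
\end{lemma}

\begin{proof}
\emph{Puncturing.} The $n$ walks spelled by $F$ have length at most one each. So the points of $B^0_\tau$ within distance $2\rho$ of these walks have total area $O(n\rho)=O(c)$. For $c$ small, we can thus choose a vertex $p_\tau$ of $T_N^*$ within distance $r/2$ of $c^0_\tau$ and at distance more than $\rho$ from all the walks. Let $P$ be the set of these points, and $Q:=F^{-1}(P)$. Remove from $T_N$ the open triangles that contain the points of $P$. What remains is a reducing triangulation of a surface $S'$ with boundary, onto which $S\setminus P$ deformation retracts.

\emph{Interpolating.} We work in $X$, making all choices equivariantly. Let $e$ be an edge of the lift of~$Z$. Cut its walk under $F$ into $s$ subwalks of nearly equal lengths, at vertices $x_0,\dots,x_s$. Cut its walk under $F_1$ in the same way, at vertices $y_0,\dots,y_s$. Each subwalk has length at most $\rho/10$, and $d(x_j,y_j)\le M$.

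Let $u_j$ be a vertex nearest to $\sigma_\eta(x_j,y_j)$, which is within $d$-distance $1/N$ of it. We choose $u_0$ and $u_s$ to depend only on the endpoints of~$e$. Joining consecutive points $u_j$ by shortest walks defines a drawing $g:Z\to T_N^1$. By Lemma~\ref{lem:convex}, the length of $g(e)$ is at most
\begin{equation}\label{eq:g}
(1-\eta)\,\lambda_F(e)+\eta\,\lambda_{F_1}(e)+2s/N .
\end{equation}

We have $d(x_j,u_j)\le\eta M+1/N\le\rho/50$. Consider the subwalk from $x_j$ to $x_{j+1}$, the shortest walk from $u_j$ to $u_{j+1}$, and shortest walks from $x_j$ to $u_j$ and from $x_{j+1}$ to $u_{j+1}$. All four lie in the ball of radius $\rho/2$ around $x_j$. This ball is contractible and avoids the lifts of the removed triangles. Hence $g$ is homotopic to $F|_Z$ in~$S'$.

\emph{Untangling.} Let $K$ be the second barycentric subdivision of the cell decomposition given by $Z$, drawn so that it avoids $Q$ and crosses $F^{-1}(T_N^*)$ polynomially many times. It is simplicial. Each of its triangles contains at most one point of $Q$, since $F$ is a chart. Extend $g$ to a drawing of $K^1$ that is homotopic to $F|_{K^1}$ in $S\setminus P$, by prolonging the new edges along the tracks of the homotopy.

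Subdivide the edges of $K^1$ as little as needed to make $g$ simplicial. An edge $e$ of $Z$ consists of four edges of $K^1$. So it is cut into at most $m_e+4$ pieces, where $m_e$ is the number of edges of the walk $g(e)$. Theorem~\ref{thm:untangle}, applied in $S'$, and~\cite{AFT} give an embedding $f':K^1\to S\setminus P$. It is homotopic to $g$ in $S\setminus P$, and each piece crosses $T_N^*$ at most once. By Lemma~\ref{lem:isotopic}, $f'$ extends to a homeomorphism $F'$ isotopic to $F$ relative to~$Q$. We have $\lambda_{F'}(e)\le(m_e+4)/N$, and~\eqref{eq:g} gives the claimed bound. The running time is polynomial by Lemma~\ref{lem:compute}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $\mu:=c/n^6$, and fix $N$ so that $(2s+4)/(\eta N)\le\mu/2$. This $N$ is polynomial in~$n$. Apply Lemma~\ref{lem:step} repeatedly, starting from $F_0$. By induction, the homeomorphism $F$ obtained after $j$ steps satisfies
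\[ \lambda_F(e)\le\lambda_{F_1}(e)+(1-\eta)^j\bigl(\lambda_{F_0}(e)-\lambda_{F_1}(e)\bigr)+\mu/2\le1/k+\mu/2 .\]
So it is short, and the process can continue. In particular, the size of its overlay does not grow with~$j$. Two consecutive charts are isotopic relative to a set $Q$ that they map into the disks $B^0_\tau$. They thus have the same frames with vertex set $Q$, and Proposition~\ref{prop:frames}(1) provides one of load at most~$7$.

After $\lceil\eta^{-1}\ln(2/\mu)\rceil$ steps, we have $\lambda_F\le\lambda_{F_1}+\mu$. By Lemma~\ref{lem:rigid}, for $c$ small, the charts $F$ and $F_1+w$ are within distance $r/10$ on the vertices of~$Z$. They are thus within distance $r/2$ everywhere. Now, two charts $F,F'$ within distance $r/2$ have a common frame of load at most~$7$. Indeed, $F^{-1}(Y^0)$ is a frame of both, after a small perturbation, and so is the frame with the same vertices given by Proposition~\ref{prop:frames}(1).

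This concludes the proof in genus at least two. On the torus, we go from $F_1+w$ to $F_1$ by $O(nN)$ translations along edges of $T_N$, and apply the same remark to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Consider $W_0$, the common frames of Proposition~\ref{prop:chain}, and $W_1$, in this order. Any two consecutive webs in this list are frames of the same chart, with load at most~$7$. By Proposition~\ref{prop:frames}(2), we compute in polynomial time a light isotopy from $W_0$ to~$W_1$.

Extend it to an isotopy $(\psi_t)$ of $\Sigma$. The embedding $h_0\circ\psi_t^{-1}|_G$ meets $T^*$ exactly as $G$ meets $\psi_t(W_0)$. It is therefore $f_0$ for $t=0$ and $f_1$ for $t=1$, as an embedding in~$T$. Each move with respect to $Z$ is a move with respect to $G$, or has no effect on~$G$. Each edge of $Z$ is crossed $O(1)$ times throughout, so Lemma~\ref{lem:Z}(2) gives the bound on the lengths.
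\end{proof}

\section{Morphing geodesic triangulations: proofs of Theorems~\ref{thm:geodesic} and~\ref{thm:contractible}}\label{sec:geodesic}

In this section, $S$ is a model surface and $G$ is the 1-skeleton of a simplicial triangulation of~$S$. We only consider geodesic drawings homotopic to a fixed geodesic embedding.

\subsection{Springs and cables}

If $S$ is a polygon, the boundary vertices are \emph{pinned}. If $S$ is a torus, we pin one vertex; this is harmless, since translations preserve lengths. The other vertices are \emph{free}. Let $X$ be the universal cover of $S$, or the plane if $S$ is a polygon. Lifting identifies the space of geodesic drawings with a product $\mathcal D$ of copies of $X$, one per free vertex (see~\cite[Theorem~2.1]{LWZ} for negative curvature). By (C3), every edge length is a convex function on~$\mathcal D$.

For a directed edge $uv$, let $\vec f(uv)$ be the tangent vector at $f(u)$ that points along the edge and has norm $|f(uv)|$. We use Tutte's theorem in the following form. It is proved in~\cite{Tutte,Floater} for polygons, in~\cite{GGT} for flat tori, and in~\cite[Theorem~1.6]{LWZ} for negative curvature.

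\begin{theorem}\label{thm:tutte}
Let $f\in\mathcal D$. Assume that there are positive, not necessarily symmetric, numbers $w_{uv}$ such that $\sum_v w_{uv}\vec f(uv)=0$ at every vertex $u$ not on the boundary of~$S$. Then $f$ is an embedding.
\end{theorem}

A \emphdef{weight} assigns a number $a_{uv}>0$ to every directed edge whose tail $u$ is not on the boundary of $S$, and $a_{uv}=0$ to the others. Let $\operatorname{out}(u):=\sum_va_{uv}$ and $\operatorname{in}(u):=\sum_va_{vu}$. The weight is \emphdef{admissible} if:
\begin{itemize}
\item for a polygon, $\operatorname{out}(u)\ge\operatorname{in}(u)$ at every free vertex;
\item for a closed surface, $\operatorname{out}(u)=\operatorname{in}(u)$ at every vertex;
\item for a torus, in addition, $\sum_{uv}a_{uv}\vec f(uv)=0$. Given the previous condition, this sum does not depend on $f\in\mathcal D$.
\end{itemize}
The admissible weights form a convex set $\mathcal A$. On the torus, they correspond to the morphable weights of~\cite{EL}, whose argument gives the next lemma.

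\begin{lemma}\label{lem:weights}
Every embedding $f\in\mathcal D$ has a weight $a(f)\in\mathcal A$, depending continuously on $f$, such that $\sum_va_{uv}\vec f(uv)=0$ at every vertex $u$ not on the boundary.
\end{lemma}

\begin{proof}
The angles of the faces are less than $\pi$. So the mean value coordinates~\cite{MVC} give positive numbers $p_{uv}$, continuous in $f$, with $\sum_vp_{uv}=1$ and $\sum_vp_{uv}\vec f(uv)=0$. Regard them as the transition probabilities of a random walk, and set $a_{uv}:=\pi_up_{uv}$. On a closed surface, $\pi$ is the stationary distribution. In a polygon, $\pi_u$ is the expected number of visits to $u$ before the walk reaches the boundary, when it starts from a uniformly random free vertex. In both cases $\pi$ is positive and continuous in $f$, and the conditions on $\operatorname{out}$ and $\operatorname{in}$ hold. The extra condition on the torus is the sum of the equations at the vertices.
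\end{proof}

For a function $\ell$ on the edges, let $K_\ell:=\{f\in\mathcal D:|f(e)|<\ell(e)\text{ for all }e\}$. This set is open and convex. It is also bounded. This is clear if a vertex is pinned. In negative curvature, it holds because the points of $X$ that a finite generating set of $\pi_1(S)$ displaces by a bounded amount form a bounded set, the center of $\pi_1(S)$ being trivial.

Let $\Pi$ be the set of triples $(a,b,\ell)$ such that $a\in\mathcal A$, $0\le b(e)<\ell(e)$ for every edge $e$, and $K_\ell\ne\emptyset$. Given such a triple, we put on each edge $e$ a cable that is slack up to length $b(e)$ and cannot reach length $\ell(e)$. Its stiffness at length $x$ is
\[ \beta_e(x):=\frac{\max(x-b(e),0)}{\ell(e)-x},\]
which is continuous and non-decreasing on $[0,\ell(e))$. The force on a free vertex $u$ is
\[ \Phi_u(f):=\sum_v\bigl(a_{uv}+\beta_{uv}(|f(uv)|)\bigr)\,\vec f(uv).\]
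This defines a continuous vector field $\Phi$ on~$K_\ell$.

\begin{proposition}\label{prop:equilibrium}
For every $(a,b,\ell)\in\Pi$, the field $\Phi$ has a unique zero $\Psi(a,b,\ell)\in K_\ell$. This zero is an embedding, and it depends continuously on $(a,b,\ell)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:equilibrium}}

For $f,g\in\mathcal D$, let $\log_fg$ be the initial velocity of the geodesic from $f$ to $g$ in~$\mathcal D$. Let $\delta_u$ be the distance in $X$ between $f(u)$ and $g(u)$; it is zero if $u$ is pinned. Write $\Phi=\Phi^a+\Phi^\beta$, separating the springs from the cables.

\begin{lemma}\label{lem:monotone}
For all $f,g\in K_\ell$,
\begin{align}
\langle\Phi^a(f),\log_fg\rangle+\langle\Phi^a(g),\log_gf\rangle&\ \ge\ \tfrac12\sum_{uv}a_{uv}(\delta_u-\delta_v)^2,\label{eq:springs}\\
\langle\Phi^\beta(f),\log_fg\rangle&\ \ge\ \sum_e\beta_e(|f(e)|)\,|f(e)|\,\bigl(|f(e)|-|g(e)|\bigr).\label{eq:cables}
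\end{align}
\end{lemma}

\begin{proof}
Lift a directed edge $uv$ to $X$, with endpoints $x,y$ under $f$ and $x',y'$ under~$g$. By (C1) at $x$ and at $x'$, the coefficient of $a_{uv}$ in the left-hand side of~\eqref{eq:springs} is at least
\[ \tfrac12\bigl(|xy|^2+\delta_u^2-|x'y|^2\bigr)+\tfrac12\bigl(|x'y'|^2+\delta_u^2-|xy'|^2\bigr).\]
By (C2), this is at least $\delta_u^2-\delta_u\delta_v$. Moreover,
\[ \sum_{uv}a_{uv}(\delta_u^2-\delta_u\delta_v)=\tfrac12\sum_{uv}a_{uv}(\delta_u-\delta_v)^2+\tfrac12\sum_u\bigl(\operatorname{out}(u)-\operatorname{in}(u)\bigr)\delta_u^2 ,\]
and the last sum is non-negative since $a$ is admissible. This proves~\eqref{eq:springs}.

For~\eqref{eq:cables}, let $(f_t)$ be the geodesic from $f$ to $g$. By the first variation formula, the two ends of an edge $e$ contribute $\beta_e(|f(e)|)$ times the derivative of $-\frac12|f_t(e)|^2$ at $t=0$. Since $|f_t(e)|$ is convex, this derivative is at least $|f(e)|(|f(e)|-|g(e)|)$.
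\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equilibrium}]
\emph{Every zero is an embedding.} A zero satisfies the equations of Theorem~\ref{thm:tutte} at every free vertex, with positive coefficients. On the torus, the equation also holds at the pinned vertex, because the forces on all vertices sum to zero: the spring forces by admissibility, and the cable forces by symmetry.

\emph{Uniqueness.} Let $f$ and $g$ be zeros. Add~\eqref{eq:springs}, \eqref{eq:cables}, and~\eqref{eq:cables} with $f$ and $g$ exchanged. The cables contribute a non-negative amount, since $x\mapsto x\beta_e(x)$ is non-decreasing. The left-hand sides sum to zero. So $\delta$ is constant, and all the inequalities used for~\eqref{eq:springs} are equalities. If a vertex is pinned, then $\delta=0$. Otherwise the curvature is negative. If $\delta>0$, equality in (C1) then forces all the edges of $f$ at a vertex $u$ to lie on the geodesic through $f(u)$ and $g(u)$. This is impossible, as $f$ is an embedding of a triangulation. Hence $f=g$.

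\emph{Existence.} Fix $g\in K_\ell$. The quantity $\langle\Phi^a(f),\log_fg\rangle$ is bounded on~$K_\ell$. Each term of the sum in~\eqref{eq:cables} is at least $-\beta_e(|g(e)|)\,|g(e)|^2$, and it tends to $+\infty$ as $|f(e)|\to\ell(e)$. Therefore
\begin{equation}\label{eq:coercive}
\langle\Phi(f),\log_fg\rangle\to+\infty\qquad\text{as $f\to\partial K_\ell$.}
\end{equation}
Consequently, the zeros of the convex combinations of $\Phi$ and of the field $f\mapsto\log_fg$ lie in a compact subset of~$K_\ell$. The latter field has a single zero, which is non-degenerate. By homotopy invariance of the degree, $\Phi$ has a zero.

\emph{Continuity.} The same $g$ serves for all parameters near $(a,b,\ell)$, and the estimates leading to~\eqref{eq:coercive} are uniform in them. So, when the parameters converge to $(a,b,\ell)$, the zeros are bounded and all their limit points lie in~$K_\ell$. Each limit point is a zero of $\Phi$, and thus equals $\Psi(a,b,\ell)$.
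\end{proof}

\subsection{Proofs of the theorems}

Write $|f|$ for the function $e\mapsto|f(e)|$. If $f\in K_\ell$ is an embedding, then the cables with $b=|f|$ exert no force on~$f$. By Lemma~\ref{lem:weights} and uniqueness,
\begin{equation}\label{eq:section}
\Psi\bigl(a(f),|f|,\ell\bigr)=f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
On the torus, we first translate each $g_t$ so that the pinned vertex does not move, and undo these translations at the end. Let $a_t:=(1-t)\,a(g_0)+t\,a(g_1)$. The triple $(a_t,|g_t|,|g_t|+\eps)$ is in $\Pi$, since $g_t\in K_{|g_t|+\eps}$. Set
\[ f_t:=\Psi\bigl(a_t,\ |g_t|,\ |g_t|+\eps\bigr).\]
By Proposition~\ref{prop:equilibrium}, this is a continuous family of embeddings with $|f_t(e)|<|g_t(e)|+\eps$. By~\eqref{eq:section}, it starts at $g_0$ and ends at $g_1$. For the last statement, let each vertex of $g_t$ move along a geodesic at constant speed, and use (C3).
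\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
By assumption, $K_\ell\ne\emptyset$. The map $(a,b)\mapsto\Psi(a,b,\ell)$ sends the non-empty convex set $\mathcal A\times\prod_e[0,\ell(e))$ continuously to the space of embeddings in~$K_\ell$. By~\eqref{eq:section}, it has the continuous right inverse $f\mapsto(a(f),|f|)$. This space of embeddings is therefore homeomorphic to a retract of a non-empty convex set, so it is non-empty and contractible.
\end{proof}

\end{document}
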